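\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{parag}[theorem]{}
\theoremstyle{remark}
\newtheorem*{smallremark}{Remark}

\newcommand{\proj}{\mathbb{P}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Dicriticals and unicuspidal rational plane curves]
{Dicriticals of the pencil associated to\\ a unicuspidal rational plane curve}
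\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unicuspidal rational curve $C\subset\proj^2$ belongs to exactly one pencil
$\Lambda_C$ whose only base point is the cusp. Daigle and Melle Hern\'andez
proved that $\Lambda_C$ has a dicritical of degree $1$ whenever the minimal
resolution of $C$ has nonnegative self-intersection. We show that this follows
from a congruence modulo $2$, and we obtain the degrees of all dicriticals.
Short proofs of their rationality criteria for $\Lambda_C$ and for the
associated net are included.
\end{abstract}

\maketitle

{\noindent\bf Introduction.}

\medskip
Let $C\subset\proj^2$ be a curve of degree $d$, and let $P$ be a point of $C$
whose complement in $C$ is isomorphic to $\aff^1$. One calls $C$ a
\emph{unicuspidal rational curve with distinguished point $P$}; lines and conics
are allowed. Write $\tilde\nu(C)$ for the self-intersection number of the first
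nonsingular strict transform of $C$, obtained by blowing up singular points only.

In \cite{DM2}, Daigle and Melle Hern\'andez consider the linear systems
$\Lambda_C$ and $N_C$ formed by the divisors of degree $d$ which meet $C$ at $P$
with multiplicity at least $d^2$ and at least $d^2-1$, respectively.
They prove the following.

\begin{enumerate}
\item {\it $\Lambda_C$ is a pencil with base locus $\{P\}$, and no other pencil
containing $C$ has this base locus.}
\item {\it $\Lambda_C$ has rational general member exactly when $\tilde\nu(C)\ge0$.}
\item {\it $N_C$ has rational general member exactly when $\tilde\nu(C)\ge1$.}
\item {\it When $\tilde\nu(C)\ge0$, the pencil $\Lambda_C$ has a dicritical of
degree $1$ and at most one other dicritical.}
\end{enumerate}

Dicriticals are defined in \ref{dicriticals}. Statement (4) is the main theorem
of \cite{DM2}, and its proof, the only one known to us, occupies Sections~5
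and~6 of that paper. Our purpose is to give a short one.

Here is the argument. Blow up $\proj^2$ along the branch of $C$ at $P$ until $C$
becomes a nonsingular fibre of the pencil, and let $r_1,\dots,r_m$ be the
multiplicities of $C$ at the centres. The fibre meets the exceptional divisor at
a single point. If two exceptional curves pass through that point, the fibre is
transversal to one of them, which is then a dicritical of degree $1$. Otherwise
there is just one dicritical, and its degree $q$ divides every $r_i$. Since
$$
d^2=\sum r_i^2 \qquad\text{and}\qquad 3d-\sum r_i=2,
$$
we see that $q$ divides $d$ and that
$$
\frac2q \;=\; 3\,\frac dq-\sum\frac{r_i}q
\;\equiv\; \Big(\frac dq\Big)^2-\sum\Big(\frac{r_i}q\Big)^2 \;=\;0 \pmod 2 .
$$
Hence $q=1$.

The reduction to a single dicritical, the two equations and the conclusion
$q\mid2$ are already in the proof of \cite[Theorem~6.2]{DM2}. Nearly all the
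work there goes into excluding $q=2$, which is done by determining the singular
fibres, contracting to a Hirzebruch surface, and applying a theory of ``erasable
weighted pairs'' built for the purpose. Our contribution is the observation that
the congruence replaces all of this. The congruence itself is classical: it says
that $A^2+K\cdot A$ is even for a divisor $A$ on a surface. Coprimality of the
degrees of dicriticals is also known in the related setting of field generators,
for which see \cite{CD}.

To make the paper self-contained we prove all four statements, and no result of
\cite{DM1} or \cite{DM2} is assumed. The dimension count giving (1) is
essentially that of \cite[Proposition~1.2]{DM2}, which derives from
\cite[Proposition~2]{FLMN}, and the sequence of blowings-up in \ref{chain} is
the one used in \cite{DM2}. For the necessity of the conditions in (2) and (3)
we follow the plan of \cite[Proposition~2.7]{DM1}, with an adjunction inequality
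in place of Gizatullin's theorem on singular fibres. A reader interested only in
(4) may skip \ref{rationality} and \ref{cremona}.

\bigskip
\noindent{\bf Conventions.}
The ground field is algebraically closed of characteristic zero. Curves are
irreducible and reduced, and surfaces are nonsingular and projective.
Throughout, $C\subset\proj^2$ is a unicuspidal rational curve of degree $d$ with
distinguished point $P$. The rational map defined by a linear system $\bbL$ is
denoted $\Phi_\bbL$.

\section{The linear systems $\Lambda_C$ and $N_C$}

Since $C\setminus\{P\}\cong\aff^1$, the normalization of $C$ is $\proj^1$ and has
exactly one point over $P$. In other words, $C$ has a single branch at $P$.

\begin{definition}
For $s\in\{0,1\}$, let $\bbL_s$ be the set of effective divisors $D$ of degree
$d$ on $\proj^2$ whose local intersection number with $C$ at $P$ satisfies
$i_P(C,D)\ge d^2-s$. We agree that $i_P(C,C)=\infty$, so that $C\in\bbL_s$.
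Put $\Lambda_C=\bbL_0$ and $N_C=\bbL_1$.
\end{definition}

\begin{proposition}\label{dimension}
For $s\in\{0,1\}$, the set $\bbL_s$ is a linear system of dimension $s+1$.
Moreover, a pencil $\Lambda$ containing $C$ satisfies $\Bs(\Lambda)=\{P\}$ if and
only if $\Lambda=\Lambda_C$.
\end{proposition}

\begin{proof}
Let $\Gamma\subseteq\Nat$ be the semigroup of orders of the nonzero elements of
$\Ocal_{C,P}$ along the branch. The number of gaps of $\Gamma$ is the delta
invariant of $(C,P)$, which is $\delta=(d-1)(d-2)/2$ by the genus formula.
Every gap $g$ satisfies $g<2\delta$, because for each $a\in\{0,\dots,g\}$ one of
$a$, $g-a$ is a gap. As $2\delta\le d^2-s$, exactly $d^2-s-\delta$ elements of
$\Gamma$ are less than $d^2-s$.

Let $V_j$ be the vector space of forms of degree $d$ which vanish to order at
least $j$ along the branch; thus $\bbL_s$ is the linear system given by
$V_{d^2-s}$. The codimension of $V_{j+1}$ in $V_j$ is at most $1$, and is $0$ if
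$j\notin\Gamma$. Therefore
$$
\dim V_{d^2-s}\ \ge\ \frac{(d+1)(d+2)}2-(d^2-s-\delta)\ =\ s+2 .
$$
By B\'ezout's theorem $V_{d^2+1}$ is spanned by the equation of $C$, so we also
have $\dim V_{d^2-s}\le s+2$. This proves the first assertion.

Let $D\ne C$ be an effective divisor of degree $d$. The pencil spanned by $C$ and
$D$ has base locus $C\cap\supp D$. By B\'ezout's theorem this set equals $\{P\}$
if and only if $D\in\Lambda_C$, which proves the second assertion.
\end{proof}

\section{Preliminaries on blowings-up of the plane}

\begin{parag}\label{standard}
We use the following textbook facts (see \cite[Chapter~V]{H}). A birational
morphism from a surface $S$ to $\proj^2$ is a composition of blowings-up of
points, say $m$ of them. The curves $E_1,\dots,E_m\subset S$ which it contracts
are isomorphic to $\proj^1$, and their union has simple normal crossings.
Let $H$ be the pull-back of a line, and let $\bar E_i$ be the total transform on
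$S$ of the exceptional curve of the $i$-th blowing-up. Then
$\bar E_1,\dots,\bar E_m$ generate the same group of divisors as $E_1,\dots,E_m$,
and $H,\bar E_1,\dots,\bar E_m$ is an orthogonal basis of $\Pic S$, with
$$
H^2=1,\qquad \bar E_i^2=-1,\qquad K_S\sim-3H+\sum\bar E_i .
$$
In particular, every nonzero divisor supported on $\bigcup E_i$ has negative
self-intersection. We have $H^1(S,\Ocal_S)=0$. Finally, a curve $F\subset S$
satisfies the adjunction formula $(K_S+F)\cdot F=2p_a(F)-2$, and $p_a(F)\ge0$
with equality if and only if $F\cong\proj^1$.
\end{parag}

The next lemma is well known (cf.\ \cite[Lemma~2.4]{DM1}).

\begin{lemma}\label{free}
Let $S$ be as in \ref{standard} and let $F\subset S$ be a curve with
$F\cong\proj^1$ and $F^2\ge0$. Then $|F|$ has dimension $F^2+1$ and has no base
points, and its general member is isomorphic to $\proj^1$.
\end{lemma}

\begin{proof}
Since $H^1(S,\Ocal_S)=0$, restriction to $F$ gives an exact sequence
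$$
0\to H^0(S,\Ocal_S)\to H^0(S,\Ocal_S(F))\to
H^0\big(\proj^1,\Ocal_{\proj^1}(F^2)\big)\to0 .
$$
This gives the dimension, and shows that there is no base point on $F$, hence
none at all. The general member is irreducible and reduced because $F$ is, and
its arithmetic genus is $p_a(F)=0$.
\end{proof}

\section{Resolution and rationality of $\Lambda_C$ and $N_C$}

\begin{notations}\label{chain}
Put $S_0=\proj^2$ and $C_0=C$. For $i\ge1$, let $P_i$ be the point of $C_{i-1}$
lying over $P$; there is only one, because $C$ has a single branch at $P$.
Let $r_i$ be the multiplicity of $C_{i-1}$ at $P_i$, let $S_i\to S_{i-1}$ be the
blowing-up of $P_i$, and let $C_i\subset S_i$ be the strict transform of $C$.
The exceptional curve of $S_i\to S_{i-1}$ and its strict transforms are all
denoted $E_i$. Let $n\ge0$ be the least index such that $C_n$ is nonsingular.
Then $\tilde\nu(C)=C_n^2$ and $r_i=1$ for $i>n$, so
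$$
C_i\cong\proj^1\quad\text{and}\quad C_i^2=\tilde\nu(C)-(i-n)
\qquad\text{for all } i\ge n .
$$
\end{notations}

\begin{proposition}\label{resolution}
Let $s\in\{0,1\}$ and suppose that $\tilde\nu(C)\ge s$. Put $m=n+\tilde\nu(C)-s$,
so that $C_m\cong\proj^1$ and $C_m^2=s$, and let $\pi:S_m\to\proj^2$ be the
composition of the blowings-up. Then $\pi_*|C_m|=\bbL_s$, and
$\Phi_{\bbL_s}\circ\pi$ is the morphism defined by $|C_m|$.
\end{proposition}

\begin{proof}
By \ref{free}, $|C_m|$ has dimension $s+1$ and has no base points. The map
$\pi_*$ sends $C_m+\dv(g)$ to $C+\dv(g)$ for every nonzero rational function $g$.
So $\pi_*|C_m|$ is a linear system of degree $d$ and dimension $s+1$, defined by
the same rational functions as $|C_m|$.

Let $D\in|C_m|$ with $D\ne C_m$; then $C_m$ is not a component of $D$. Since
$\pi$ is an isomorphism over $\proj^2\setminus\{P\}$, the local intersection
numbers of $C$ and $\pi_*D$ at points other than $P$ add up to at most
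$C_m\cdot D=s$. By B\'ezout's theorem, $\pi_*D\in\bbL_s$. Thus
$\pi_*|C_m|\subseteq\bbL_s$, and the dimensions agree by \ref{dimension}.
\end{proof}

In particular, if $\tilde\nu(C)\ge0$ then the base points of $\Lambda_C$ are
removed by blowing up a single chain of infinitely near points; in the language
of \cite{DM2}, $\Lambda_C$ is uniresolvable. The next result contains statements
(2) and (3).

\begin{theorem}\label{rationality}
For $s\in\{0,1\}$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\tilde\nu(C)\ge s$;
\item[(b)] the general member of $\bbL_s$ is a rational curve.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{resolution} and \ref{free}, (a) implies (b).

Assume (b). Note that $\bbL_s$ has no fixed component, since it has positive
dimension and contains the curve $C$. Among the birational morphisms
$\sigma:Y\to\proj^2$ for which $\Phi_{\bbL_s}\circ\sigma$ is a morphism, choose
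one with the fewest blowings-up. The strict transform $\bbM$ of $\bbL_s$ on $Y$
has no base points. Its general member $D$ is therefore the strict transform of
a general member of $\bbL_s$, and is nonsingular by Bertini's theorem.
So $D\cong\proj^1$ and $(K_Y+D)\cdot D=-2$.

Every curve $E$ contracted by $\sigma$ satisfies
$$
(K_Y+D)\cdot E=-2-E^2+D\cdot E\ \ge\ 0 .
$$
Indeed, this can fail only if $E^2=-1$ and $D\cdot E=0$. In that case both
$\sigma$ and $\Phi_\bbM$ would factor through the contraction of $E$, contrary to
the choice of $\sigma$.

The member of $\bbM$ corresponding to $C$ has the form $C'+Z$, where $C'$ is the
strict transform of $C$ and $Z$ is effective and contracted by $\sigma$. Hence
$$
-2=(K_Y+D)\cdot(C'+Z)\ \ge\ (K_Y+D)\cdot C'=2p_a(C')-2+Z\cdot C' .
$$
It follows that $p_a(C')=0$ and $Z\cdot C'=0$. Then $Z^2=D\cdot Z\ge0$, so $Z=0$.
Thus $C'\cong\proj^1$, $C'\in\bbM$ and $(C')^2=D^2\ge0$, and \ref{free} gives
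$(C')^2+1\ge\dim\bbM=s+1$. As $C'$ is nonsingular, $\sigma$ factors through $S_n$,
and so $\tilde\nu(C)=C_n^2\ge(C')^2\ge s$.
\end{proof}

\begin{corollary}\label{cremona}
The map $\Phi_{N_C}:\proj^2\dashrightarrow\proj^2$ is birational if and only if
$\tilde\nu(C)\ge1$. In that case it carries $C$ to a line and $\Lambda_C$ to a
pencil of lines.
\end{corollary}

\begin{proof}
If $\Phi_{N_C}$ is birational then the general member of $N_C$ is birational to a
line, so $\tilde\nu(C)\ge1$ by \ref{rationality}. Conversely, apply
\ref{resolution} with $s=1$. Since $C_m^2=1$, the morphism $S_m\to\proj^2$
defined by $|C_m|$ has degree $1$ and maps $C_m$ onto a line. The members of
$N_C$ correspond to the lines of the target, so $\Lambda_C\subset N_C$
corresponds to a pencil of lines.
\end{proof}

\section{Degrees of the dicriticals}

\begin{parag}\label{dicriticals}
{\bf Dicriticals.} Let $\Lambda$ be a pencil on $\proj^2$ with no fixed
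component, and let $\pi:S\to\proj^2$ be a birational morphism for which
$\Psi=\Phi_\Lambda\circ\pi:S\to\proj^1$ is a morphism. A \emph{dicritical} of
$\Lambda$ is a curve $E\subset S$ which is contracted by $\pi$ but not by $\Psi$,
and its \emph{degree} is that of $\Psi|_E$. Further blowings-up create only
curves contracted by $\Psi$, so the number of dicriticals and their degrees do
not depend on $\pi$. If $F$ is any fibre of $\Psi$, regarded as a divisor, then
the dicriticals are the $\pi$-exceptional curves $E$ with $F\cdot E>0$, and
$F\cdot E$ is the degree of $E$.
\end{parag}

We now come to statement (4).

\begin{theorem}[Daigle and Melle Hern\'andez]\label{main}
If $\tilde\nu(C)\ge0$, then $\Lambda_C$ has a dicritical of degree $1$ and at
most one other dicritical.
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{parity}
Let $S$ and $E_1,\dots,E_m$ be as in \ref{standard}, and let $F\subset S$ be a
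curve with $F\cong\proj^1$ and $F^2=0$. Then
$\gcd(F\cdot E_1,\dots,F\cdot E_m)=1$.
\end{lemma}

\begin{proof}
Write $F\sim aH-\sum b_i\bar E_i$. From $F^2=0$ and $K_S\cdot F=-2$ we get
$$
a^2=\sum b_i^2\qquad\text{and}\qquad 3a-\sum b_i=2 .
$$
Let $q\ge1$ divide every $F\cdot E_j$. Each $\bar E_i$ is an integral combination
of the $E_j$, so $q$ divides $b_i=F\cdot\bar E_i$. Then $q^2\mid a^2$, so
$q\mid a$. Write $a=q\alpha$ and $b_i=q\beta_i$. Since every integer has the same
parity as its square,
$$
\frac2q=3\alpha-\sum\beta_i\ \equiv\ \alpha^2-\sum\beta_i^2=0\pmod2 .
$$
So $2/q$ is an even integer, and $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m=n+\tilde\nu(C)$. Then $C_m\cong\proj^1$ and $C_m^2=0$, and $m\ge1$ because
$C_0^2>0$. By \ref{resolution}, $\Lambda_C$ defines a morphism $S_m\to\proj^1$ of
which $C_m$ is a fibre. So the dicriticals are those $E_i\subset S_m$ which meet
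$C_m$, and their degrees are the numbers $C_m\cdot E_i$.

Now $C_m$ meets $E_1\cup\dots\cup E_m$ only at $P_{m+1}$. Since this union has
simple normal crossings, either one or two of the $E_i$ pass through $P_{m+1}$.
If there are two, they have distinct tangents there, so the nonsingular curve
$C_m$ is transversal to one of them, and that one has degree $1$. If there is
only one, its degree is $\gcd(C_m\cdot E_1,\dots,C_m\cdot E_m)$, which is $1$ by
\ref{parity}.
\end{proof}

The theorem determines the full list of degrees.

\begin{corollary}\label{degrees}
Suppose that $\tilde\nu(C)\ge0$. If $C$ is singular and $\tilde\nu(C)<r_n$, then
$\Lambda_C$ has two dicriticals, of degrees $1$ and $r_n-\tilde\nu(C)$.
Otherwise it has a single dicritical, of degree $1$.
\end{corollary}

\begin{proof}
Let $m=n+\tilde\nu(C)$, and recall that $C_i\cdot E_i=r_i$ on $S_i$.
If $\tilde\nu(C)=0$ then $n=m\ge1$ and $E_n$ is a dicritical of degree $r_n\ge2$.
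By \ref{main} there is exactly one more, of degree $1$.

Suppose that $\tilde\nu(C)>0$. For $j\ge n$, the curve $C_j$ is nonsingular and
meets the exceptional curves only at $P_{j+1}$, so blowing up $P_{j+1}$ lowers
each nonzero number $C_j\cdot E_i$ by $1$. Hence $C_m\cdot E_m=1$ and
$C_m\cdot E_i=0$ for $n<i<m$. This settles the case $n=0$. If $n\ge1$ then $C_n$
is tangent to $E_n$, so $C_n\cdot E_i\le1$ for $i<n$. Hence $C_m\cdot E_i=0$ for
$i<n$, while $C_m\cdot E_n=\max\big(r_n-\tilde\nu(C),0\big)$.
\end{proof}

\begin{smallremark}
The assumption on the characteristic was used only for Bertini's theorem in
\ref{rationality}. Theorem~\ref{main} and Corollary~\ref{degrees} therefore hold
over every algebraically closed field.
\end{smallremark}

\end{document}
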